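\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathrm{H}_{\mathrm{MW}}}
\newcommand{\KMW}{\mathrm{K}^{\mathrm{MW}}}
\newcommand{\af}{\mathbb{A}_K}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Mt}{\widetilde{\mathrm{M}}}
\newcommand{\DMt}{\widetilde{\mathrm{DM}}(K)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\aBra}[1]{\langle #1\rangle}

\title[MW-motivic cohomology and broken circuits]
{Milnor-Witt motivic cohomology of hyperplane complements via broken circuits}
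\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Peng's presentation of the total Milnor-Witt motivic
cohomology ring of the complement of an affine hyperplane arrangement. The
relations follow from the Steinberg relation once some extra hyperplanes are
removed. They are complete because the no-broken-circuit monomials span the
presented algebra and form a basis of the cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Fix a perfect field $K$ with $\operatorname{char}K\neq 2$, and let $U$ be
obtained from $\af^N$ by removing finitely many hyperplanes. When
$K=\mathbb{C}$, the singular cohomology ring of $U(\mathbb{C})$ has one
generator for each hyperplane, and its relations are governed by the linear
dependencies among the equations \cite{OS}. When $K=\mathbb{R}$, the ring of
locally constant functions on $U(\mathbb{R})$ has a presentation of the same
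kind \cite{VG}. Chatzistamatiou \cite{Ch} found the counterpart for motivic
cohomology, and Peng \cite{Pe} found it for the Milnor-Witt motivic cohomology
ring
\[
\HH(U)=\bigoplus_{p,q\in\bZ}\HH^{p,q}(U,\bZ).
\]
This paper gives a simpler proof of Peng's theorem.

The statement involves Milnor-Witt $K$-theory. For a smooth $K$-scheme $X$, let
$\KMW_*(X)$ be the graded ring with a generator $[f]$ of degree $1$ for each
$f\in\Gm(X)$, a generator $\eta$ of degree $-1$, and the relations
\begin{enumerate}[label=(\roman*)]
\item $[f][1-f]=0$ when $f$ and $1-f$ are units (the Steinberg relation);
\item $[fg]=[f]+[g]+\eta[f][g]$;
\item $\eta[f]=[f]\eta$;
\item $\eta(2+\eta[-1])=0$.
\end{enumerate}
It comes with a ring homomorphism
$s:\KMW_*(X)\to\bigoplus_n\HH^{n,n}(X,\bZ)$, natural in $X$. We keep the names
$[f]$ and $\eta$ for the images of the generators.

\begin{theorem}[Peng {\cite[Theorem 1.1]{Pe}}]\label{thm:main}
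Let $K$ and $U$ be as above. In the free associative graded $\HH(K)$-algebra
$\HH(K)\{\Gm(U)\}$ on symbols $(f)$ of bidegree $(1,1)$, one for each
$f\in\Gm(U)$, let $J_U$ be the two-sided ideal generated by
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $(f)-[f]$ for $f\in K^\times$;
\item $(f)+(g)+\eta(f)(g)-(fg)$ for $f,g\in\Gm(U)$;
\item $(f_1)\cdots(f_t)$ for $f_1,\ldots,f_t\in\Gm(U)$ with $f_1+\cdots+f_t=1$;
\item $(f)^2-[-1](f)$ for $f\in\Gm(U)$.
\end{enumerate}
Then $(f)\mapsto[f]$ defines an isomorphism of $\HH(K)$-algebras
\[
\rho:\HH(K)\{\Gm(U)\}/J_U\longrightarrow\HH(U).
\]
\end{theorem}

The proof in \cite{Pe}, which adapts \cite{Ch}, is the only earlier one we know.
It first splits the motive of $U$, using the vanishing of $\HH^{m+1,m}(K,\bZ)$.
It then exchanges (3) and (4) for an equivalent family of relations, written as
sums over subsets, and verifies these by showing that a class without residues
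is constant. Finally it builds a deletion--restriction sequence for the
presented algebras. This last step calls for an auxiliary ideal and for
generators of the kernel of restriction to a hyperplane.

We keep the Gysin sequence and the residue formula used in those papers, and
need none of the steps just listed. The proof has three parts.
\begin{itemize}
\item One induction on the number of hyperplanes gives an explicit basis of
$\HH(U)$. It also shows that removing more hyperplanes is injective on
cohomology (Section~\ref{sec:basis}).
\item In the universal case of (3), the partial sums $f_1+\cdots+f_k$ are affine
functions, so we may invert them. Milnor's argument for fields \cite[\S1]{Mi}
then applies. The same device proves (4) (Section~\ref{sec:relations}).
\item The monomials of the basis span the presented algebra. Only the leading
term of (3) matters here, so we never have to compute the other terms
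(Section~\ref{sec:proof}).
\end{itemize}

The basis is the no-broken-circuit basis, which is classical for the
Orlik--Solomon algebra \cite{Bj,JT}, \cite[Chapter 3]{OT}. The recursion for its
index sets goes back to Brylawski \cite{Br}, and reduction by leading terms is
the usual way to show that it spans; see for instance \cite{CoF}. Over
$\mathbb{C}$, a brief proof of the Orlik--Solomon theorem from the long exact
sequence of local cohomology is given in \cite{JR}. The elementary identities
between symbols that we use are known for fields \cite[\S3.1]{Mo}. Our
contribution is to combine these ideas with the removal of extra hyperplanes.

\subsection*{Conventions}
Modules are left modules, and pull-backs along projections and open immersions
are omitted from the notation. We put $\aBra{-1}=1+\eta[-1]$ and
$\epsilon=-\aBra{-1}$. The ring $\HH(K)$ is only graded commutative, so graded
algebras over it are understood with the sign rule (P2) below. Thus
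$\HH(K)\{\Gm(U)\}$ is the ring generated by $\HH(K)$ and the symbols $(f)$,
subject only to
\begin{equation}\label{eq:sign}
(f)\,a=(-1)^p\aBra{-1}^q\,a\,(f)\qquad\text{for }a\in\HH^{p,q}(K,\bZ).
\end{equation}
In particular $\epsilon$ commutes with every $(f)$. So does $\eta$, since
$\epsilon\eta=\eta$ by (iv). No commutation between two symbols is assumed.

\section{Milnor-Witt motivic cohomology}\label{sec:MW}

Let $\DMt$ be the category of MW-motives of \cite{DF,BCDFO}, with unit $\one$.
For a smooth $K$-scheme $X$ one sets
\[
\HH^{p,q}(X,\bZ)=\mathrm{Hom}_{\DMt}(\Mt(X),\one(q)[p]).
\]
This theory is represented by a ring spectrum in the stable motivic homotopy
category \cite{BCDFO}. Hence each open $W\subset X$ gives a natural long exact
sequence relating $\HH(X)$, $\HH(W)$ and the reduced cohomology of $X/W$. We
write $\delta$ for its connecting map. We use the following general facts, in
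which $u$ is the coordinate of $\af^1$.

\begin{enumerate}[label=(P\arabic*)]
\item The map $\HH(X)\to\HH(X\times\af^1)$ is bijective, and $\HH(X\times\Gm)$
is a free $\HH(X)$-module with basis $1,[u]$. Both facts are built into $\DMt$:
the object $\one(1)[1]$ is invertible, and $[u]$ is the second projection of the
decomposition $\Mt(\Gm)=\one\oplus\one(1)[1]$ given by the point $1$. For a unit
$f$ one has $[f]=f^*[u]$. In particular $[1]=0$.

\item Classes $a,b$ of bidegrees $(p,q),(p',q')$ satisfy
$ba=(-1)^{pp'}\aBra{-1}^{qq'}ab$; see \cite{DF} and \cite[\S1.2]{CF}.

\item The homomorphism $s$ exists, that is, (i)--(iv) hold in $\HH(X)$; see
\cite[Theorem 4.2.2]{DF} and \cite{Dr}. These relations already hold in stable
motivic cohomotopy, where (i) is due to Hu and Kriz \cite{HK}.

\item (Homotopy purity.) Let $f:X\to\af^1$ be a smooth morphism and let
$Z=f^{-1}(0)$, with normal bundle trivialized by $f$. In the pointed motivic
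homotopy category there is an isomorphism
\[
X/(X\setminus Z)\cong\Th(Z):=(Z\times\af^1)/(Z\times\Gm).
\]
It is natural for morphisms of smooth $\af^1$-schemes, and it is the identity
when $f$ is the projection $Z\times\af^1\to\af^1$; see
\cite[\S3, Theorem 2.23]{MV} and \cite[\S2]{Vo}.
\end{enumerate}

The residue formula below, and its proof by the graph of $f$, are as in
\cite{Ch,Pe}.

\begin{proposition}[Gysin sequence]\label{prop:gysin}
For $f:X\to\af^1$ smooth and $Z=f^{-1}(0)$, there is a long exact sequence
\[
\cdots\xrightarrow{\partial}\HH(Z)\to\HH(X)\to\HH(X\setminus Z)
\xrightarrow{\partial}\HH(Z)\to\cdots
\]
in which $\partial(y[f])=y|_Z$ for all $y\in\HH(X)$.
\end{proposition}

\begin{proof}
By (P1), the map $z\mapsto\delta(z[u])$ identifies $\HH(Z)$ with the reduced
cohomology of $\Th(Z)$, naturally in $Z$. Together with (P4), this turns the long
exact sequence of $X\setminus Z\subset X$ into the stated one. By construction,
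$\partial$ is natural for morphisms of smooth $\af^1$-schemes, and
$\partial(y[u])=y$ for the projection $X\times\af^1\to\af^1$. Pull this identity
back along the $\af^1$-morphism $(\mathrm{id},f):X\to X\times\af^1$. That
morphism induces the inclusion $Z\subset X$ on zero fibres, so we obtain
$\partial(y[f])=y|_Z$.
\end{proof}

\section{A basis of the cohomology ring}\label{sec:basis}

Let $V$ be an affine space over $K$, and let $\phi=(\phi_1,\ldots,\phi_n)$ be a
list of nonzero affine functions on $V$, that is, nonzero polynomials of degree
at most $1$. Constants and repetitions are allowed. We put
\[
U_\phi=V\setminus\{\phi_1\cdots\phi_n=0\},\qquad \phi_0=1.
\]
Call a subset $S\subset\{1,\ldots,n\}$ \emph{standard} for $\phi$ if
\begin{equation}\label{eq:standard}
\phi_j\notin\operatorname{span}_K\{\phi_i: i\in S,\ i>j\}
\qquad\text{for all }0\leq j\leq n.
\end{equation}
For distinct hyperplanes, these are the subsets with nonempty intersection that
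contain no broken circuit, but we use only the definition. For
$S=\{i_1<\cdots<i_k\}$ we write $[\phi]_S=[\phi_{i_1}]\cdots[\phi_{i_k}]$, with
$[\phi]_\emptyset=1$.

\begin{proposition}\label{prop:basis}
The classes $[\phi]_S$ with $S$ standard form a basis of the $\HH(K)$-module
$\HH(U_\phi)$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $V$ at once. The case $n=0$ follows from (P1).
Let $n\geq1$ and $\phi'=(\phi_1,\ldots,\phi_{n-1})$. A set not containing $n$ is
standard for $\phi$ exactly when it is standard for $\phi'$.

If $\phi_n$ is proportional to some $\phi_j$ with $0\leq j<n$, then
$U_\phi=U_{\phi'}$ and no standard set contains $n$, so we are done.

Otherwise $Y=\{\phi_n=0\}$ is a hyperplane, and the entries of
$\phi''=(\phi_1|_Y,\ldots,\phi_{n-1}|_Y)$ are nonzero. Restricting an affine
function to $Y$ amounts to reducing it modulo $K\phi_n$. So for
$S\subset\{1,\ldots,n-1\}$, condition \eqref{eq:standard} shows that
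$S\cup\{n\}$ is standard for $\phi$ exactly when $S$ is standard for $\phi''$.

Apply Proposition~\ref{prop:gysin} to $\phi_n:U_{\phi'}\to\af^1$, whose zero
fibre is $U_{\phi''}$. For coefficients $a_S\in\HH(K)$ indexed by the standard
sets of $\phi''$, it gives
\[
\partial\Big(\sum_S a_S[\phi]_{S\cup\{n\}}\Big)=\sum_S a_S[\phi'']_S.
\]
By induction, each element of $\HH(U_{\phi''})$ has a unique expression as on
the right. So $\partial$ is onto, and
\[
0\to\HH(U_{\phi'})\to\HH(U_\phi)\xrightarrow{\partial}\HH(U_{\phi''})\to0
\]
is exact. Each element of $\HH(U_\phi)$ is therefore uniquely of the form
$y+\sum_S a_S[\phi]_{S\cup\{n\}}$ with $y\in\HH(U_{\phi'})$. The induction
hypothesis for $\phi'$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:injective}
If $W$ is obtained from $U_\phi$ by removing finitely many further hyperplanes
of $V$, then $\HH(U_\phi)\to\HH(W)$ is injective.
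\end{corollary}

\begin{proof}
Append their equations to $\phi$. The basis for $U_\phi$ restricts to part of
the basis for $W$.
\end{proof}

\section{Relations between the classes of units}\label{sec:relations}

We need one identity both in cohomology and in the presented algebra, so we
state it for an arbitrary ring.

\begin{lemma}\label{lem:quotient}
Let $f\mapsto(f)$ be a map from a multiplicative abelian group to a ring, and
let $\eta$ be an element of the ring commuting with every $(f)$. Suppose that
$(1)=0$ and $(fg)=(f)+(g)+\eta(f)(g)$ for all $f,g$. Put
$\aBra{f}=1+\eta(f)$. Then $\aBra{fg}=\aBra{f}\aBra{g}$, each $\aBra{f}$ is
invertible and commutes with every $(g)$, and
\begin{equation}\label{eq:quotient}
(f)-(g)=\aBra{g}\,(f/g).
\end{equation}
\end{lemma}

\begin{proof}
Multiplying the formula for $(fg)$ by $\eta$ gives
$\aBra{fg}=\aBra{f}\aBra{g}$, and $\aBra{1}=1$ gives invertibility. Comparing
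$(fg)$ with $(gf)$ gives $\eta(f)(g)=\eta(g)(f)$, so $\aBra{f}$ commutes with
$(g)$. Finally, \eqref{eq:quotient} is the formula for the product
$g\cdot(f/g)$.
\end{proof}

Thus a product of symbols is only multiplied by an invertible element when a
factor $(f/g)$ is replaced by $(f)-(g)$. By (P1) and (P3), this applies to the
classes $[f]\in\HH(X)$.

\begin{proposition}\label{prop:relations}
Let $X$ be a smooth $K$-scheme. In $\HH(X)$ we have
\begin{enumerate}[label=\textup{(\alph*)}]
\item $[f_1]\cdots[f_t]=0$ for all units $f_1,\ldots,f_t$ with sum $1$;
\item $[f]^2=[-1][f]$ for every unit $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $V\subset\af^t$ be the affine space $u_1+\cdots+u_t=1$. By pull-back, it
is enough to show that $[u_1]\cdots[u_t]=0$ on
$V\setminus\{u_1\cdots u_t=0\}$. The partial sums $\sigma_k=u_1+\cdots+u_k$,
$1\leq k\leq t$, are nonzero affine functions on $V$. By
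Corollary~\ref{cor:injective} we may pass to the open subset $W$ where they too
are invertible.

For $2\leq k\leq t$, the Steinberg relation gives
$[\sigma_{k-1}/\sigma_k][u_k/\sigma_k]=0$ on $W$. By Lemma~\ref{lem:quotient},
\[
([\sigma_{k-1}]-[\sigma_k])([u_k]-[\sigma_k])=0.
\]
With (P2), this shows that $[\sigma_{k-1}][u_k]\in\HH(W)[\sigma_k]$. Starting
from $u_1=\sigma_1$, we obtain $[u_1]\cdots[u_k]\in\HH(W)[\sigma_k]$ for all
$k$. Since $[\sigma_t]=[1]=0$, the claim follows.

(b) It is enough to treat $f=u$ on $\Gm$, and by Corollary~\ref{cor:injective}
we may remove the point $1$. The Steinberg relation then gives $[1-u][u]=0$. It
also gives $[1-u^{-1}][u]=0$, because $[u]=-\aBra{u}[u^{-1}]$ by
\eqref{eq:quotient}. Subtract these two equalities. As $(1-u)/(1-u^{-1})=-u$,
Lemma~\ref{lem:quotient} yields $[-u][u]=0$. Hence
\[
([u]-[-1])[u]=\aBra{-1}[-u][u]=0.\qedhere
\]
\end{proof}

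\begin{remark}
We took the Steinberg relation on $X$ from the homomorphism $s$, which is part
of the statement of the theorem. It would suffice to know this relation over
$K$, by the simplest case of the residue argument of \cite{Ch,Pe}. Indeed,
Propositions~\ref{prop:gysin} and~\ref{prop:basis} do not use it. On
$\af^1\setminus\{0,1\}$, the class $c=[u][1-u]=\epsilon[1-u][u]$ has residue
zero at $1$ and at $0$, since $[1]=0$. So $c$ lies in the span of $1,[u]$ and in
the span of $1,[1-u]$. As $1,[u],[1-u]$ is a basis, $c\in\HH(K)$, and evaluation
at $u=-1$ gives $c=[-1][2]=0$.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

Choose equations $\phi_1,\ldots,\phi_n$ for the removed hyperplanes, so that
$U=U_\phi$, and put
\[
A=\HH(K)\{\Gm(U)\}/J_U.
\]
By (1) and (2), Lemma~\ref{lem:quotient} applies to the symbols $(f)\in A$.

\begin{lemma}\label{lem:commute}
In $A$ we have $(g)(f)=\epsilon(f)(g)$ and $(f^{-1})=\epsilon(f)$ for all
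$f,g\in\Gm(U)$.
\end{lemma}

\begin{proof}
Write $(fg)=(f)+\aBra{f}(g)$, and apply (4) to $fg$, $f$ and $g$:
\begin{align*}
0=(fg)^2-[-1](fg)
&=\aBra{f}\big((g)(f)+(f)(g)+[-1](\aBra{f}-1)(g)\big)\\
&=\aBra{f}\big((g)(f)-\epsilon(f)(g)\big).
\end{align*}
Next, (4) gives $\aBra{f}(f)=\aBra{-1}(f)$, so by \eqref{eq:quotient}
\[
\aBra{f}\,\epsilon(f)=-(f)=\aBra{f}(f^{-1}).
\]
Cancelling $\aBra{f}$ in the two displays proves the lemma.
\end{proof}

Put $x_i=(\phi_i)\in A$ for $1\leq i\leq n$, and $x_S=x_{i_1}\cdots x_{i_k}$ for
$S=\{i_1<\cdots<i_k\}$.

\begin{proposition}\label{prop:span}
The monomials $x_S$ with $S$ standard span the $\HH(K)$-module $A$.
\end{proposition}

\begin{proof}
Give an arbitrary word $x_{i_1}\cdots x_{i_k}$ the weight $i_1+\cdots+i_k$. Let
$F_w\subset A$ be the $\HH(K)$-span of the words of weight at most $w$. Then
$F_{-1}=0$, and $F_vF_w\subset F_{v+w}$ by \eqref{eq:sign}. By unique
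factorization, every unit on $U$ has the form $\lambda\prod_i\phi_i^{m_i}$ with
$\lambda\in K^\times$ and $m_i\in\bZ$. So (1), (2) and Lemma~\ref{lem:commute}
show that $A=\bigcup_wF_w$. By induction on $w$, it suffices to prove that a
word of weight $w$ either lies in $F_{w-1}$ or is a scalar multiple of some
$x_S$ with $S$ standard.

By Lemma~\ref{lem:commute}, reordering a word multiplies it by a power of
$\epsilon$. If a letter is repeated, the word therefore lies in $F_{w-1}$ by
(4). This leaves the words $x_S$ with $S$ not standard. For such an $S$ there is
a relation
\[
\phi_j=\sum_{i\in T}a_i\phi_i,\qquad
\emptyset\neq T\subset S,\quad 0\leq j<\min T,\quad a_i\in K^\times.
\]
Put $g_i=\phi_j/a_i$. Then $\sum_{i\in T}\phi_i/g_i=1$, so (3) and
Lemma~\ref{lem:quotient} give
\begin{equation}\label{eq:leading}
\prod_{i\in T}\big(x_i-(g_i)\big)=0,
\end{equation}
with the factors in increasing order. Now
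\[
(g_i)=[a_i^{-1}]+\aBra{a_i^{-1}}(\phi_j)\in F_j\subset F_{i-1};
\]
this includes the case $j=0$, where $(\phi_0)=0$. Hence \eqref{eq:leading}
expresses $x_T$ as a combination of words of smaller weight. Since $x_S$ is a
power of $\epsilon$ times $x_Tx_{S\setminus T}$, it lies in $F_{w-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (P2), the assignment $(f)\mapsto[f]$ defines a homomorphism of
$\HH(K)$-algebras $\HH(K)\{\Gm(U)\}\to\HH(U)$. It kills (1) by definition, (2)
by (P3), and (3) and (4) by Proposition~\ref{prop:relations}. So
$\rho:A\to\HH(U)$ is well defined, and $\rho(x_S)=[\phi]_S$. By
Propositions~\ref{prop:span} and~\ref{prop:basis}, it sends a spanning family of
$A$ to a basis of $\HH(U)$. It is therefore an isomorphism.
\end{proof}

\end{document}
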